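\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\R{\mathbb {R}}
\def\cH{\mathcal H}
\def\fa{\mathfrak a}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}

\title{Bueler's conjecture under sectional curvature conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
E. Bueler conjectured that the Hodge theorem holds on a complete manifold
when the volume is weighted by the heat kernel, and G. Carron showed that
this is false in general. We prove the conjecture, in all degrees and with
discrete spectrum, for manifolds of nonnegative sectional curvature that are
noncollapsed or have at most quadratic curvature growth, for Cartan--Hadamard
manifolds of bounded curvature, for finite volume manifolds of pinched
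negative curvature, and for arithmetic locally symmetric spaces. We also show
that the harmonic forms of some measure represent de Rham cohomology exactly
when the Betti numbers are finite, but that even then no measure need have a
spectral gap.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Weighted $L^2$ cohomology}
In this paper $(M^n,g)$ is a complete, connected, oriented, noncompact
Riemannian manifold. A smooth positive measure $\mu$ defines an $L^2$ norm
$\|\cdot\|_\mu$ on forms and an adjoint $d^*_\mu$ of $d$. The operator
$\Delta_\mu=dd^*_\mu+d^*_\mu d$ is essentially self adjoint on compactly
supported smooth forms, with quadratic form
$$Q(\alpha)=\|d\alpha\|_\mu^2+\|d_\mu^*\alpha\|_\mu^2.$$
Its kernel $\cH^k_\mu(M)$ in degree $k$ consists of smooth closed forms, so
there is a natural map
\begin{equation}\label{natural}
\cH^k_\mu(M)\longrightarrow H^k(M,\R).
\end{equation}
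Let $\rho_t(x,y)$ be the heat kernel. Bueler \cite{Bu} proposed the
following.

\smallskip
{\bf Conjecture.} {\em Suppose that the Ricci curvature of $M$ has a lower
bound, and let $d\mu=\rho_t(\cdot,x_0)\,d\vol$, where $t>0$ and $x_0\in M$.
Then $0$ is isolated in the spectrum of $\Delta_\mu$, and \eqref{natural} is
an isomorphism for every $k$.}
\smallskip

Bueler treated Euclidean space and the degree $0$, and F.-Z. Gong and
F.-Y. Wang the degree $n$ \cite{GW}. Carron \cite{C} disproved the conjecture
using manifolds with infinite Betti numbers, on which no measure makes
\eqref{natural} onto. J. Miller \cite{Mi} obtained a similar obstruction, and
left open whether some weight always works when the homology is finitely
generated.

There are Hodge theorems for other weights. Those of Z. M. Ahmed and
D. Stroock \cite{AS}, N. Yeganefar \cite{Y} and F. He \cite{H} rest on bounds
for the second derivatives of the weight. S. Bullock \cite{Bl} dealt with the
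explicit weight $e^{-d(x_0,\cdot)^2}$ on locally symmetric spaces. The
difficulty with the heat kernel is that it is not explicit, and that its
Hessian is hard to control at infinity.

\subsection{Results}
We write $r=d(x_0,\cdot)$ and $V(x,s)=\vol B(x,s)$. We shall need the
following alternative, which always holds if the curvature is bounded.

\smallskip
{\bf (A)} {\em Either $\inf_xV(x,1)>0$, or the curvature operator is bounded
below by $-C(1+r^2)$ for some $C$.}

\begin{theorem}\label{main}
Bueler's conjecture holds for all $t$ and $x_0$, and $\Delta_\mu$ has compact
resolvent, in each of the following cases.
\begin{itemize}
\item[(a)] $M$ has nonnegative sectional curvature and satisfies {\rm (A)}.
\item[(b)] $M$ has bounded nonpositive sectional curvature and contains a
nonempty compact totally convex set (for instance, $M$ is simply connected).
\item[(c)] $M$ has finite volume and pinched negative sectional curvature.
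\item[(d)] $M$ is the quotient of a symmetric space of noncompact type by a
torsion free arithmetic group.
\end{itemize}
\end{theorem}

In nonnegative sectional curvature, (A) is automatic if $n\le3$, if the volume
growth is Euclidean, if the scalar curvature is $O(r^2)$, or if the curvature
operator is nonnegative.

The four cases come from one criterion. Call a function $b$
\emph{semiconvex} if, for some $\lambda\ge0$, the function
$b(\gamma(s))+\lambda s^2/2$ is convex for every unit speed geodesic $\gamma$.
The next condition says that $r$ has no critical point at infinity, in a way
that survives bounded errors. It does not depend on $x_0$.

\smallskip
{\bf (R)} {\em There are $c>0$ and a Lipschitz semiconvex function $b$, with
$b/r\to1$ at infinity, such that for every $E>0$ there are $L_E,R_E>0$ with the
following property. If $\gamma:[0,L_E]\to M$ is a minimizing unit speed
geodesic with
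$$r(\gamma(0))\ge R_E\quad\text{and}\quad
r(\gamma(L_E))\le r(\gamma(0))-L_E+E,$$
then $(b\circ\gamma)'(0^+)\le-c$.}

\begin{theorem}\label{general}
Suppose that the sectional curvature of $M$ has a lower bound and that
{\rm (A)} and {\rm (R)} hold. Let $d\mu=\rho_t(\cdot,x_0)\,d\vol$. There is
$C$ such that, on the domain of $Q$,
\begin{equation}\label{confine}
\int_Mr^2|\alpha|^2d\mu\le C\big(Q(\alpha)+\|\alpha\|_\mu^2\big).
\end{equation}
The operator $\Delta_\mu$ has compact resolvent, and \eqref{natural} is an
isomorphism for every $k$.
\end{theorem}

Our last result concerns arbitrary measures. It gives the converse of Carron's
obstruction, and answers Miller's question: the answer is positive for
harmonic forms and negative for unreduced $L^2$ cohomology.

\begin{theorem}\label{weights}
{\rm (i)} Given $(M,g)$, there is a smooth positive measure for which
\eqref{natural} is an isomorphism in all degrees if and only if the Betti
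numbers of $M$ are finite.

{\rm (ii)} For every $n\ge3$ there is an $(M^n,g)$ of bounded geometry, with
finitely generated homology, such that for every smooth positive measure $\mu$
the essential spectrum of $\Delta_\mu$ on $1$-forms contains $0$.
\end{theorem}

Theorem \ref{general} is proved by moving forms along the gradient flow of
$-b$, which in case (a) is a flow of the kind used by Sharafutdinov. In
section 2 we use the Brownian bridge to show that the heat kernel grows along
this flow, down to the scale $1/r$. The flow is only Lipschitz and may
collapse open sets, so it does not act on $L^2$ forms. In section 3 we remedy
this by regularizing forms at the scale $1/r$. The final step combines an
Agmon estimate with a homotopy formula, a scheme already used in \cite{H}.

\section{A first technical point: the growth of the heat kernel}

In sections 2 and 3, $M$ satisfies the hypotheses of Theorem \ref{general}.
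We put $\rho=\rho_t(\cdot,x_0)$. Constants may depend on $M,x_0,t$ and $b$.

Let $\Lambda$ be the Lipschitz constant of $b$. At each point $x$ the function
$b$ has \emph{subgradients}, that is vectors $\xi$ such that
\begin{equation}\label{sub}
b(\exp_xv)\ge b(x)+\langle\xi,v\rangle-\tfrac\lambda2|v|^2
\qquad(v\in T_xM).
\end{equation}
They satisfy $|\xi|\le\Lambda$, and
$\langle\xi,\gamma'(0)\rangle\le(b\circ\gamma)'(0^+)$ for geodesics $\gamma$
from $x$. Let $(\Phi_s)_{s\ge0}$ be the gradient flow of $-b$ \cite{P}. The
velocity of a trajectory is $-\xi$ for a subgradient $\xi$, and $b$ decreases
at the rate $|\xi|^2$. The first variation formula and \eqref{sub} give
\begin{gather}
d(\Phi_sx,\Phi_sy)\le e^{\lambda s}d(x,y),\label{lip}\\
\frac{d^+}{ds}\,\frac12d(\Phi_sx,y)^2\le
b(y)-b(\Phi_sx)+\frac\lambda2d(\Phi_sx,y)^2.\label{evi}
\end{gather}

\begin{proposition}\label{growth}
There are $c_1,\sigma_0,s_0>0$ such that, if $R=r(x)$ is large enough,
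$$\rho(\Phi_sx)\ge e^{c_1Rs}\rho(x)\qquad\text{for }\ \sigma_0/R\le s\le s_0.$$
\end{proposition}

Gaussian bounds only give $\log\rho=-r^2/4t+O(r)$, which says nothing at these
scales. We shall apply them at all dyadic times instead. Here is the form of
these classical bounds that we need.

\begin{lemma}\label{gauss}
For $0<\tau\le t$ and $d=d(x,y)$,
$$\Big|\log\big(V(x,\sqrt\tau)\rho_\tau(x,y)\big)+\frac{d^2}{4\tau}\Big|
\le C\Big(1+\frac d{\sqrt\tau}\Big).$$
Moreover $|\nabla\log\rho|\le C(1+r)$.
\end{lemma}

\begin{proof}
Put $N=1+d/\sqrt\tau$. For $1<a\le2$ and $\tau_1<\tau_2$, the Harnack
inequality of \cite{LY} reads
$$\rho_{\tau_1}(x,y_1)\le\rho_{\tau_2}(x,y_2)
\Big(\frac{\tau_2}{\tau_1}\Big)^{n}
\exp\Big(\frac{a\,d(y_1,y_2)^2}{4(\tau_2-\tau_1)}
+\frac{C(\tau_2-\tau_1)}{a-1}\Big).$$
For the lower bound take $y_1=x$, $y_2=y$, $\tau_1=\tau/2N$, $\tau_2=\tau$,
$a=1+1/N$, and use $\rho_{\tau_1}(x,x)\ge 1/CV(x,\sqrt{\tau_1})$. For the
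upper bound put $s=\sqrt\tau/N$. The Harnack inequality in each variable bounds
$\rho_\tau(x,y)$ by $C$ times the mean of $\rho_{\tau+2s^2}$ on
$B(x,s)\times B(y,s)$. By Davies' integrated estimate \cite{Da} this mean is at
most
$$\big(V(x,s)V(y,s)\big)^{-1/2}\exp\Big(-\frac{(d-2s)_+^2}{4(\tau+2s^2)}\Big).$$
The exponential is at most $Ce^{-d^2/4\tau}$, and both volumes are at least
$e^{-CN}V(x,\sqrt\tau)$ by the Bishop--Gromov inequality.

In particular $\rho_\tau(\cdot,x_0)$ is bounded for $t/2\le\tau\le t$.
Hamilton's gradient estimate \cite{Ko} then gives
$|\nabla\log\rho|^2\le C\log(C/\rho)\le C(1+r^2)$.
\end{proof}

The Bishop--Gromov inequality also gives $C_0$ such that
\begin{equation}\label{int}
\int_Me^{-C_0d(x,y)/\sqrt\tau}\,d\vol(y)\le CV(x,\sqrt\tau)
\qquad(0<\tau\le t).
\end{equation}
Let $(Z_\tau)_{0\le\tau\le t}$ be the Brownian bridge from $x$ to $x_0$. The
law of $Z_\tau$ has density
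$\rho_\tau(x,y)\rho_{t-\tau}(y,x_0)/\rho(x)$.

\begin{lemma}\label{bridge}
There are $L,D_*,\ell_*>0$ with the following property. Let $R=r(x)$ be large,
let $J$ be an integer such that $\ell=2^{-J}L$ lies in $[tD_*/R,\ell_*]$, and
put $\tau=t\ell/R$. Then, with probability at least $1/2$,
$$d(x,Z_\tau)\le2\ell\qquad\text{and}\qquad b(Z_\tau)\le b(x)-c\ell/4.$$
\end{lemma}

\begin{proof}
For $0\le j\le J$ put
$$\ell_j=2^{-j}L,\quad\tau_j=t\ell_j/R,\quad D_j=\ell_j^2/\tau_j,\quad
y_j=Z_{\tau_j},\quad d_j=d(x,y_j).$$
Note that $D_j=2^{J-j}D_J$ and $D_J\ge D_*$. We choose first $L$, then
$\ell_*$, then $D_*$, and finally the lower bound for $R$.

\smallskip
\emph{Step 1: the point $y_0$ is almost on a segment from $x$ to $x_0$.}
For $y\in M$ put $a=d(x,y)$, $e=a+r(y)-R\ge0$ and $u=a-L-Le/R$. Then
$$\frac{a^2}{\tau_0}+\frac{r(y)^2}{t-\tau_0}-\frac{R^2}t
=\frac{2Re+e^2}t+\frac{u^2}{\tau_0}+\frac{u^2}{t-\tau_0}
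\ge\frac Rt\Big(2e+\frac{u^2}L\Big).$$
Apply Lemma \ref{gauss} to the three kernels in the density of $y_0$. For
$R\ge2L$ the error terms, and also $a/\sqrt{\tau_0}$, are at most
$C(R+e+|u|\sqrt{R/L})$. So for large $R$ the density is at most
$$\frac{e^{-C_0a/\sqrt{\tau_0}}}{V(x,\sqrt{\tau_0})}
\exp\Big(CR-\frac R{8t}\Big(e+\frac{u^2}L\Big)\Big),$$
with $C$ independent of $L$. By \eqref{int} there is $E$, \emph{independent of
$L$}, such that $e+u^2/L\le E$ at $y_0$ with probability at least $3/4$ when
$R$ is large. Fix $L\ge\max(4,400E,2L_{E+2})$. On this event, for large $R$,
\begin{equation}\label{first}
|d_0-L|\le L/10,\qquad r(y_0)\le R-d_0+E.
\end{equation}

\emph{Step 2: the point $y_{j+1}$ is almost a midpoint of $x$ and $y_j$.}
For $w\in M$ put $a=d(x,w)$ and $a'=d(w,y_j)$, and define $\epsilon\ge0$ by
$$\epsilon^2=2a^2+2a'^2-d_j^2=(a-a')^2+\big((a+a')^2-d_j^2\big).$$
Both terms on the right are nonnegative, so
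\begin{equation}\label{mid}
a+a'\le d_j+\epsilon,\qquad|2a-d_j|\le2\epsilon.
\end{equation}
Given $y_0,\dots,y_j$, the point $y_{j+1}$ has density
$\rho_{\tau_j/2}(x,w)\rho_{\tau_j/2}(w,y_j)/\rho_{\tau_j}(x,y_j)$. If
$d_j\le2\ell_j$, then Lemma \ref{gauss}, \eqref{mid} and volume comparison
bound this density by
$$\frac{e^{-C_0a/\sqrt{\tau_j}}}{V(x,\sqrt{\tau_j})}
\exp\Big(-\frac{\epsilon^2}{8\tau_j}+C\sqrt{D_j}\Big).$$
Let $\epsilon_j$ be the value of $\epsilon$ at $y_{j+1}$, and put
$\eta_j=D_j^{-1/8}$. If $d_j\le2\ell_j$ and $D_*$ is large, the conditional
probability that $\epsilon_j>\eta_j\ell_j$ is therefore at most $1/D_j$.

If $\epsilon_i\le\eta_i\ell_i$ for all $i<j$, then \eqref{mid} gives
$|2^jd_j-d_0|\le2L\sum_{i<j}\eta_i\le CLD_*^{-1/8}$, which is at most $L/10$
for large $D_*$. So the condition $d_j\le2\ell_j$ propagates. Since
$\sum_{j<J}1/D_j\le1/D_*\le1/4$, with probability at least $1/2$ we have
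\eqref{first} together with
$$\epsilon_j\le\eta_j\ell_j\quad(j<J),\qquad
\tfrac45\ell_j\le d_j\le\tfrac65\ell_j\quad(j\le J).$$
We work on this event, and estimate the slopes
$q_j=(b(x)-b(y_j))/\ell_j$.

\smallskip
\emph{Step 3: the slope at a fixed small scale.}
Take $\ell_*=\ell_{j_0}\le1/2$, with $j_0$ large, and let $w=y_{j_0}$.
By \eqref{first} and $d(x,w)\le1$,
$$L/2\le d(w,y_0)\le2L,\qquad r(y_0)\le r(w)-d(w,y_0)+E+2.$$
So (R) applies to the initial piece, of length $L_{E+2}$, of a segment $\gamma$
from $w$ to $y_0$. A subgradient $\xi$ at $w$ thus has
$\langle\xi,\gamma'(0)\rangle\le-c$. On the other hand \eqref{mid} gives
$$d(x,w)+d(w,y_0)-d(x,y_0)\le\sum_{j<j_0}\epsilon_j=o(1)\qquad(R\to\infty).$$
By Toponogov's theorem, the angle at $w$ between $\gamma$ and a segment to $x$
is $\pi-o(1)$. Then \eqref{sub} gives
$b(x)-b(w)\ge(c-o(1))d_{j_0}-\lambda d_{j_0}^2/2$. Hence $q_{j_0}\ge c/2$ if
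$\ell_*$ is small and $R$ is large.

\smallskip
\emph{Step 4: the slope persists.}
Let $j_0\le j<J$. Let $v,v'$ be vectors of least length at $y_{j+1}$ with
$\exp v=x$ and $\exp v'=y_j$. Toponogov's theorem gives
$d_j\le(1+C\ell_j^2)|v-v'|$, so
$$|v+v'|^2=2|v|^2+2|v'|^2-|v-v'|^2\le\epsilon_j^2+C\ell_j^4.$$
Adding the inequalities \eqref{sub} for $v$ and $v'$, we get
$$b(x)+b(y_j)\ge2b(y_{j+1})-C(\epsilon_j+\ell_j^2).$$
Thus $q_{j+1}\ge q_j-C(\eta_j+\ell_j)$, with $C$ independent of $j_0$.
Summing, $q_J\ge c/2-C(D_*^{-1/8}+\ell_*)\ge c/4$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{growth}]
Let $A=\max(\Lambda,16\Lambda^2/c)$ and choose $\ell=2^{-J}L\in[As,2As]$.
Lemma \ref{bridge} applies if $\sigma_0$ is large and $s_0$ is small. Let $G$
be the set of points $y$ with $d(x,y)\le2\ell$ and $b(y)\le b(x)-c\ell/4$. For
$y\in G$ and $0\le u\le s$ we have $d(\Phi_ux,y)\le3\ell$ and
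$b(\Phi_ux)\ge b(x)-c\ell/16$. If $s_0$ is small, \eqref{evi} gives
$$d(\Phi_sx,y)^2\le d(x,y)^2-c\ell s/4.$$
Since $\ell/\tau=R/t$, Lemma \ref{gauss}, with the volume taken at $y$, yields
$$\frac{\rho_\tau(\Phi_sx,y)}{\rho_\tau(x,y)}\ge
m:=\exp\Big(\frac{cRs}{16t}-C(1+\sqrt{Rs})\Big)\qquad(y\in G).$$
Therefore
$$\rho(\Phi_sx)\ge\int_G\rho_\tau(\Phi_sx,y)\rho_{t-\tau}(y,x_0)\,d\vol(y)
\ge m\,\mathbb P(Z_\tau\in G)\,\rho(x)\ge\frac m2\rho(x).$$
For large $\sigma_0$ this proves the proposition with $c_1=c/32t$.
\end{proof}

\section{A second technical point: the regularization of forms}

This is the only place where (A) is used.

\begin{proposition}\label{smooth}
There is $C$ such that the following holds for all large $R$, with $h=1/R$.
There are linear operators $T$ and $K$ on smooth forms, of degrees $0$ and
$-1$, which enlarge supports by at most $Ch$. The form $T\alpha$ is smooth,
$K\alpha$ is continuous, and, as distributions,
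$$dT=Td,\qquad1-T=dK+Kd.$$
For $r(x)\le2R$ they satisfy
\begin{align}
|T\alpha|^2(x)&\le\frac C{V(x,h)}\int_{B(x,Ch)}|\alpha|^2d\vol,\label{T}\\
\int_{B(x,h)}|K\alpha|^2d\vol&\le Ch^2\int_{B(x,Ch)}|\alpha|^2d\vol.\label{K}
\end{align}
\end{proposition}

\subsection{Proof under the bound on the curvature operator}
We use the method of \cite{CGT}. Let $\Delta$ be the unweighted Hodge
Laplacian. Take an even Schwartz function $\varphi$ with $\varphi(0)=1$ and
Fourier transform supported in $[-1,1]$. The function
$\psi(u)=(1-\varphi(u))/u^2$ also has its Fourier transform supported there.
Put
$$T=\varphi(h\sqrt\Delta),\qquad K=h^2d^*\psi(h\sqrt\Delta).$$
These operators propagate supports by at most $h$, so they extend to all smooth
forms. The identities are clear, and $\|K\|_{L^2\to L^2}\le h\sup|u\psi(u)|$
gives \eqref{K}.

To prove \eqref{T}, finite propagation allows us to assume that $\alpha$ is
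supported in $B(x,3h)$, and to replace $\Delta$ by its Dirichlet realization
$\Delta'$ on $B(x,5h)$. On this ball the Weitzenb\"ock term is at least
$-C_1h^{-2}$ \cite{GM}. By Kato's inequality,
$$|e^{-uh^2\Delta'}\theta|(x)\le
e^{C_1u}\rho_{2uh^2}(x,x)^{1/2}\|\theta\|_{L^2}
\le\frac{Ce^{C_1u}(1+u^{-n/4})}{V(x,h)^{1/2}}\|\theta\|_{L^2}.$$
Integrating against $u^{n-1}e^{-(1+C_1)u}du$ gives
$$|(1+C_1+h^2\Delta')^{-n}\theta|(x)\le CV(x,h)^{-1/2}\|\theta\|_{L^2}.$$
Since $(1+C_1+u^2)^n\varphi(u)$ is bounded, \eqref{T} follows. \qed

\subsection{Proof in the noncollapsed case}
Now the Weitzenb\"ock term is not controlled, and we use topology instead.
There are $C,s_1>0$ such that
\begin{equation}\label{llc}
B(x,s)\text{ is contractible in }B(x,Cs)\text{ for all $x$ and all }s\le s_1.
\end{equation}
This goes back to \cite{GP}. It also follows from Perelman's stability theorem
\cite{Ka}: a rescaled sequence of counterexamples would converge without
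collapse to an Alexandrov space, and such a space is locally contractible.
The idea of deriving analytic estimates from \eqref{llc} is due to S. Semmes
\cite{Se}, who obtained the Poincar\'e inequality for functions in this way.

\smallskip
\emph{Cochains at all scales.} Put $h_j=2^{-j}h$ for $j\ge0$. Below, constants
are independent of $h$ and $j$. Let $X_j$ be a maximal $h_j$-separated set, and
let $(\psi_p^j)_{p\in X_j}$ be a smooth partition of unity with $\psi_p^j$
supported in $B(p,2h_j)$ and $\sum_p|d\psi^j_p|\le C/h_j$. Let $I_j$ be the set
of $i=(p_0,\dots,p_j)\in X_0\times\dots\times X_j$ for which
$\psi_i=\psi^0_{p_0}\cdots\psi^j_{p_j}$ is not identically zero. We call $p_j$
the \emph{position} of $i$. We have
$$\sum_{i\in I_j}\psi_i=1,\qquad\sum_{i\in I_j}|d\psi_i|\le C/h_j.$$

Let $N_j$ be the complex whose $q$-simplices are the ordered tuples
$(i_0,\dots,i_q)$ in $I_j$ with positions at mutual distances at most $12h_j$.
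Forgetting the last entry of an index moves its position by at most $3h_j$, and
so defines a simplicial map $\pi:N_{j+1}\to N_j$. We say that a real cochain
$z$ is supported in a ball if every simplex on which it is nonzero has all its
vertices positioned there. We write $\|z\|$ for its sup norm, $\delta$ for the
coboundary, and
$$Wz=\sum z(i_0,\dots,i_q)\,\psi_{i_0}\,d\psi_{i_1}\wedge\dots\wedge d\psi_{i_q}$$
for its Whitney form. Then
$$dW=W\delta,\qquad W\pi^*=W,\qquad|Wz|\le Ch_j^{-q}\|z\|.$$

\begin{lemma}\label{cochain}
For every $A$ there are $m$ and $A'$ such that the following holds for small
$h$, all $j$ and all $x$.
\begin{itemize}
\item[(i)] Let $z$ be a $q$-cocycle on $N_j$, $q\le n$, supported in
$B(x,Ah_j)$. If $q=n$, assume $\int Wz=0$. Then $(\pi^m)^*z=\delta z'$ on
$N_{j+m}$, with $z'$ supported in $B(x,A'h_j)$ and $\|z'\|\le A'\|z\|$. For
$q=0$ this means $(\pi^m)^*z=0$.
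\item[(ii)] There is an $n$-cocycle $z$ on $N_j$, supported in $B(x,A'h_j)$,
with $\int Wz=1$ and $\|z\|\le A'$.
\end{itemize}
\end{lemma}

\begin{proof}
For each $y\in M$ choose $i(y)\in I_j$ with $\psi_{i(y)}(y)>0$. Applying this
to vertices gives a chain map $v$ from singular simplices of diameter at most
$h_j$ to $N_j$. For a compactly supported $n$-cocycle $z$, both $v^*z$ and $Wz$
represent the pull back of $z$ by the map to the nerve. So $\int Wz$ equals
$\deg z:=\langle v^*z,[M]\rangle$, up to a fixed normalizing factor.
Conversely, \eqref{llc} and induction on the dimension give an integral chain
map $S_j$ from the $(n+1)$-skeleton of $N_j$ to singular chains. It sends each
vertex to its position, and each simplex to a chain within $Ch_j$ of its
vertices.

We first prove (i) without the norm bound. The cocycle $v^*z$ defines a class
with compact support in $B(x,(A+4)h_j)$. By Poincar\'e duality and \eqref{llc},
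this class vanishes in the compactly supported cohomology of a concentric ball
of comparable radius. For $q=n$ we use here that $\deg z=0$. Thus
$v^*z=\delta e$, with $e$ supported within $Ch_j$ of $x$.

Take $m\ge1$ so large that the chains $S_{j+m}\sigma$ lie within $h_j/2$ of the
vertices of $\sigma$. The indices in $I_j$ positioned within $3h_j$ of some
vertex of $\sigma$ span a full, hence acyclic, subcomplex of $N_j$. These
subcomplexes carry both $vS_{j+m}$ and $\pi^m$. By the acyclic carrier theorem
they carry a homotopy $D$ between the two maps. Hence
$(\pi^m)^*z=\delta(S_{j+m}^*e+D^*z)$, and this primitive is supported in a ball
$B=B(x,A'h_j)$.

Now put $\tilde z=(\pi^m)^*z$. Choose one index for each position occurring in
$I_{j+m}$. Let $N'$ be the subcomplex they span, and $\varpi$ the position
preserving retraction onto it. The prism formula gives
$\tilde z-\varpi^*\tilde z=\delta z_1$, with $z_1$ supported in $B$ and
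$\|z_1\|\le q\|z\|$. On $N'$, consider the equation $\delta z_2=\tilde z$ with
$z_2$ supported in $B$. We have just seen that it is solvable. It is a linear
system of bounded size with bounded integer coefficients. Only finitely many
matrices can occur, so there is a solution with $\|z_2\|\le C\|z\|$. Take
$z'=z_1+\varpi^*z_2$.

For (ii), let $e$ be an integral cocycle representing the orientation class in
$H^n(M,M\setminus\{x\})$. By \eqref{llc}, $S_jv$ is homotopic to the inclusion
through a homotopy moving supports by at most $Ch_j$. So $\deg S_j^*e=1$.
Define $N'\subset N_j$ and $\varpi$ as above. The integral $n$-cocycles on $N'$
supported in $B(x,Ch_j)$ form the kernel of one of finitely many integer
matrices, so they have generators of bounded norm. As $\varpi^*$ preserves the
degree, some generator $z_3$ has $\deg\varpi^*z_3\ne0$. This degree is an
integer, so a bounded multiple of $\varpi^*z_3$ is as required.
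\end{proof}

\emph{The operators.} We identify a cochain with its pull backs by $\pi$; this
does not change its Whitney form. A family of cochains, indexed by simplices
$\sigma$ of the complexes $N_j$, is called \emph{controlled} if there are $m,A$
such that the cochain indexed by $\sigma\in N_j$ lives on $N_{j+m}$, is
supported within $Ah_j$ of $\sigma$, and has norm at most $A$.

By Lemma \ref{cochain} and induction on $k\le n$, there is a controlled family
of $(n-k)$-cochains $z_\sigma$, indexed by the $k$-simplices, with
$$\int Wz_\sigma=1\quad(k=0),\qquad
\delta z_\sigma=z_{\partial\sigma}\quad(k\ge1).$$
In the same way there is a controlled family of $(n-k-1)$-cochains $e_\sigma$,
indexed by the $k$-simplices of the $N_{j+1}$, with
$$\delta e_\sigma=z_\sigma-z_{\pi\sigma}-e_{\partial\sigma}.$$
Indeed the right side is a cocycle by induction, and for $k=0$ its Whitney form
has integral zero.

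For a $k$-form $\alpha$ and an $(n-k)$-cochain $z$, put
$\langle z,\alpha\rangle=\pm\int\alpha\wedge Wz$. The sign depends only on $k$;
it is $+$ for $k=0$, and is chosen so that
$\langle z,d\alpha\rangle=\langle\delta z,\alpha\rangle$. Let $T_j\alpha$ be the
Whitney form of the cochain $\sigma\mapsto\langle z_\sigma,\alpha\rangle$ on
$N_j$, and $K_j\alpha$ that of the cochain
$\sigma\mapsto\langle e_\sigma,\alpha\rangle$ on $N_{j+1}$. By construction,
\begin{gather}
dT_j=T_jd,\qquad T_{j+1}-T_j=dK_j+K_jd,\notag\\
|T_j\alpha|(x)+h_j^{-1}|K_j\alpha|(x)\le
Ch_j^{-n}\int_{B(x,Ch_j)}|\alpha|\,d\vol.\label{kernel}
\end{gather}

We claim that $T_j\alpha\to\alpha$ as distributions for every smooth $\alpha$.
For functions this follows from $T_j1=1$ and \eqref{kernel}. If it holds in
degree $k-1$, it holds for exact $k$-forms. By \eqref{kernel},
$T_j(f\alpha)-fT_j\alpha\to0$ locally uniformly for smooth $f$. So the claim
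holds for the forms $f\,d\beta$, and locally these span all $k$-forms.

Put $T=T_0$ and $K=\sum_jK_j$. The claim gives $1-T=dK+Kd$. Since
$V(x,s)\le Cs^n$ for $s\le1$, \eqref{kernel} gives \eqref{T}, and by Schur's
test it gives $\|K_j\|_{L^2\to L^2}\le Ch_j$, hence \eqref{K}. \qed

\section{Justification of the theorems and further comments}

\subsection{Proof of Theorem \ref{general}}
We use the homotopy formula for smooth forms and locally Lipschitz homotopies.
It holds in the sense of distributions, by approximation.

\smallskip
\emph{The spectrum.} Let $\theta$ be a smooth form supported in
$\{|r-R|\le2\}$. Take $h,T,K$ from Proposition \ref{smooth} and put
$s=\sigma h$. Here $\sigma\ge2\sigma_0$ is a constant to be chosen, and $R$ is
large in terms of $\sigma$. The flow gives $1-\Phi_s^*=dH+Hd$, where by
\eqref{lip}
$$|\Phi_s^*\omega|(x)\le C|\omega|(\Phi_sx),\qquad
|H\omega|(x)\le C\int_0^s|\omega|(\Phi_ux)\,du.$$
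With $P=K+HT$ we obtain
\begin{equation}\label{homotopy}
\theta=\Phi_s^*T\theta+dP\theta+Pd\theta.
\end{equation}
For $0\le u\le s$, \eqref{T} and volume doubling give
\begin{equation}\label{fubini}
\int_M|T\theta|^2(\Phi_ux)\,d\mu(x)\le
C\int_M|\theta|^2(y)\,\frac{\mu(E_{u,y})}{V(y,h)}\,d\vol(y),
\end{equation}
where $E_{u,y}=\{x:d(\Phi_ux,y)\le Ch\}$. This set lies in
$B(y,(C+\Lambda\sigma)h)$, so its volume is at most $C(1+\sigma)^nV(y,h)$.

Let $y$ lie in the support of $\theta$ and let $x\in E_{s,y}$. Proposition
\ref{growth} and the gradient bound of Lemma \ref{gauss} give
$$\rho(x)\le e^{-c_1\sigma/2}\rho(\Phi_sx)\le Ce^{-c_1\sigma/2}\rho(y).$$
Hence
$$\|\Phi_s^*T\theta\|_\mu^2\le C(1+\sigma)^ne^{-c_1\sigma/2}\|\theta\|_\mu^2,$$
with $C$ independent of $\sigma$. We fix $\sigma$ so that the factor on the
right is at most $1/4$.

Now $\rho$ varies by a bounded factor over distances $O(\sigma h)$ near the
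support of $\theta$. So \eqref{K} and \eqref{fubini} give
$\|P\theta\|_\mu\le Ch\|\theta\|_\mu$, and likewise for $d\theta$. Pairing
\eqref{homotopy} with $\theta$, we find
$$\tfrac12\|\theta\|_\mu^2\le
Ch\|\theta\|_\mu\big(\|d_\mu^*\theta\|_\mu+\|d\theta\|_\mu\big).$$
That is, $R^2\|\theta\|^2_\mu\le CQ(\theta)$.

Choose smooth functions $\chi_j$, supported in $\{|r-j|\le2\}$, with
$\sum\chi_j^2=1$ and $\sum|d\chi_j|^2\le C$. Then
$\sum_jQ(\chi_j\alpha)\le2Q(\alpha)+C\|\alpha\|_\mu^2$. Applying the last
estimate to $\chi_j\alpha$ for large $j$ proves \eqref{confine} for compactly
supported smooth forms, hence on the domain of $Q$. With local ellipticity and
Rellich's theorem, \eqref{confine} shows that this domain embeds compactly in
$L^2_\mu$. So $\Delta_\mu$ has compact resolvent, and $d$ has closed range.

\smallskip
\emph{Decay of harmonic forms.} Let $\alpha\in\cH^k_\mu(M)$ and
$\zeta=\exp\min(\varepsilon r^2,N)$. We have
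$Q(\zeta\alpha)=\int|d\zeta|^2|\alpha|^2d\mu$ and
$|d\zeta|\le2\varepsilon r\zeta$. For small $\varepsilon>0$, \eqref{confine}
thus gives $\int(r^2-C)\zeta^2|\alpha|^2d\mu\le0$, with $C$ independent of $N$.
Letting $N\to\infty$,
\begin{equation}\label{agmon}
\|e^{\varepsilon r^2}\alpha\|_\mu<\infty.
\end{equation}

\emph{Surjectivity.} Apply (R) to segments going to $x_0$. It shows that,
outside a compact set $M_0=\{b\le b_0\}$, all subgradients have norm at least
$c$. So the trajectory of $x$ enters $M_0$ before the time
$\tau(x)=C(1+r(x))$, and stays there. Put $F_u(x)=\Phi_{u\tau(x)}(x)$ for
$0\le u\le1$. This homotopy joins the identity to a map $F_1:M\to M_0$. By
\eqref{lip} its Lipschitz constant near $x$ is at most $e^{C(1+r(x))}$. Write
$1-F_1^*=dH'+H'd$.

If $\omega$ is a smooth closed form, then $F_1^*\omega$ is closed, has the same
class, and is bounded by $Ce^{Cr}$. By Lemma \ref{gauss} it lies in $L^2_\mu$.
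As $d$ has closed range, it is the sum of a harmonic form and an exact one.
So \eqref{natural} is onto.

\smallskip
\emph{Injectivity.} Let $\alpha\in\cH^k_\mu(M)$, $k\ge1$, with $\alpha=d\gamma$
and $\gamma$ smooth. For large $R$ take $T,K$ from Proposition \ref{smooth},
and put
$$\beta=K\alpha+H'T\alpha+F_1^*T\gamma.$$
Then $d\beta=\alpha$. By \eqref{T}, $T\gamma$ is bounded on $M_0$ uniformly in
$R$. Since $b$ decreases along the flow and $b/r\to1$, each $F_u$ maps
$B(x_0,R+1)$ into $B(x_0,R+o(R))$. On the latter ball $V(\cdot,h)\ge e^{-CR}$
and $\rho\ge e^{-R^2/4t-o(R^2)}$. So \eqref{T} and \eqref{K} give
$$\int_{B(x_0,R+1)}|\beta|^2d\vol\le e^{R^2/4t+o(R^2)}.$$
Let $\chi\ge0$ be equal to $1$ on $B(x_0,R)$, supported in $B(x_0,R+1)$, with
$|d\chi|\le2$. On the support of $d\chi$ we have $\rho\le e^{-R^2/4t+CR}$, so
$\|d\chi\wedge\beta\|_\mu\le e^{o(R^2)}$. Since $d_\mu^*\alpha=0$,
\eqref{agmon} gives
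$$\int_M\chi|\alpha|^2d\mu=-\langle d\chi\wedge\beta,\alpha\rangle_\mu
\le e^{o(R^2)-\varepsilon R^2}.$$
Letting $R\to\infty$, we get $\alpha=0$. \qed

\subsection{Proof of Theorem \ref{main}}
In all four cases the sectional curvature has a lower bound and (A) holds. It
remains to check (R).

\smallskip
\emph{Cases {\rm (a)} and {\rm (b)}.} Suppose that $b$ is convex and Lipschitz
and that $b/r\to1$. Suppose also that there is $C_1$ such that, for each $L$,
the oscillation of $b-r$ on $B(x,L)$ is at most $C_1$ when $x$ is far enough.
Then (R) holds with $L_E=2(E+C_1)$, because
$$(b\circ\gamma)'(0^+)\le\frac{b(\gamma(L_E))-b(\gamma(0))}{L_E}\le-\frac12.$$

In case (b), take for $b$ the distance to the compact totally convex set. It is
convex, and $b-r$ is bounded.

In case (a), let $b$ be the supremum, over the rays $\gamma$ from $x_0$, of the
functions $\lim_{s\to\infty}(s-d(\gamma(s),\cdot))$. It is convex and
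$1$-Lipschitz \cite{CG}. As $x\to\infty$, a segment from $x_0$ to $x$ makes an
angle $o(1)$ with some ray, so $b/r\to1$ by Toponogov's theorem. Convexity
along segments to $x_0$ gives $\langle\nabla b,\nabla r\rangle\ge b/r$ almost
everywhere. Hence $|\nabla(b-r)|^2\le2-2b/r$, which tends to $0$.

\smallskip
The other two cases rely on the following lemma.

\begin{lemma}\label{split}
Let the sectional curvature of $M$ have a lower bound. Suppose that there is
$C_1\ge1$ such that every sequence $x_i\to\infty$ has a subsequence along which
$(M,x_i)$ converges in the pointed Gromov--Hausdorff sense to a product
$\R\times Y$, and $r-r(x_i)$ converges to a function $r_\infty$ within $C_1$ of
the first coordinate (taken to be $0$ at the base point). Then {\rm (R)} holds.
\end{lemma}

\begin{proof}
Put $m=400C_1$ and $b(x)=\max_q\big(r(q)-d(x,q)^2/2m\big)$. Then
$r\le b\le r+m/2$, and maximizers lie within $2m$ of $x$. So $b$ is Lipschitz,
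and it is semiconvex by Hessian comparison.

We claim that $c=1/4$ and $L_E=4(E+C_1)$ work. Otherwise there are segments
$\gamma_i$ going to infinity which contradict this. Pass to a limit $\gamma$ in
$\R\times Y$. Its first coordinate is $-vs$ with $v\ge3/4$. The functions
$b-r(\gamma_i(0))$ converge to the function $b_\infty$ defined from $r_\infty$
by the same formula.

Let $0<s\le1$ and let $q$ be a maximizer for $p=\gamma(s)$. Let $a$ be the
first coordinate of $q$ minus that of $p$, and let $a'$ be their distance in
$Y$. Comparing $q$ with the translate of $p$ by $m$ gives
$(a-m)^2+a'^2\le4mC_1=(m/10)^2$. Hence
$$d(\gamma(0),q)^2\le d(p,q)^2-2avs+2a's+s^2\le d(p,q)^2-ms.$$
It follows that $b_\infty(\gamma(s))\le b_\infty(\gamma(0))-s/2$. By
semiconvexity, $\limsup(b\circ\gamma_i)'(0^+)\le-1/2+\lambda s/2$. For small $s$
this is a contradiction.
\end{proof}

\emph{Case {\rm (c)}.} There are finitely many ends, and they are cusps
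\cite{E}. On each of them $r$ is within a bounded distance of a Busemann
function, whose level sets have diameters tending to $0$. The lemma applies
with $Y$ a point.

\smallskip
\emph{Case {\rm (d)}.} Write $M=\Gamma\backslash X$ and let $o\in X$ lie above
$x_0$. A rational parabolic subgroup $P$ gives horospherical coordinates
$X=N_P\times X_P\times\fa_P$ based at $o$. The slices
$\{\nu\}\times X_P\times\fa_P$ are Riemannian products, and the projection to
$X_P\times\fa_P$ is a Riemannian submersion. Let $H_P:X\to\fa_P$ be the last
coordinate. We use the following facts from reduction theory \cite{Bo},
\cite[Part III]{BJ}.
\begin{itemize}
\item A divergent sequence in $M$ has a subsequence with lifts
$x_i=(\nu_i,z_i,H_i)$, for one of finitely many $P$, such that $\nu_i$ and
$z_i$ are bounded and all the roots of $\fa_P$ in $N_P$ tend to $+\infty$ on
$H_i$.
\item For fixed $L$ and large $i$, the groups $\Gamma$ and $\Gamma\cap P$ make
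the same identifications on $B(x_i,L)$. The fibres
$(\Gamma\cap N_P)\backslash N_P$ meeting this ball have diameters tending to
$0$.
\item The fundamental weights of $P$ are bounded above on $H_P(\Gamma o)$.
\end{itemize}
The first two facts show that the pointed limit is
$\fa_P\times((\Gamma\cap P)\backslash X_P)$. The vector $u_i=H_i/|H_i|$ is a
combination of fundamental weights with bounded nonnegative coefficients. So the
$1$-Lipschitz function $\langle u_i,H_P\rangle$ is at most $C$ on $\Gamma o$,
with $C$ depending only on $P$. For $y\in B(x_i,L)$ we deduce
$$\langle u_i,H_P(y)\rangle-C\le r(y)\le
\big(|H_P(y)|^2+O(1)\big)^{1/2}+o(1)=\langle u_i,H_P(y)\rangle+o(1).$$
The upper bound is obtained by moving along the fibre, and then in the slice
through $o$. The lemma applies, with the line spanned by a limit of the $u_i$
as first factor. \qed

\subsection{Proof of Theorem \ref{weights}}
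(i) Necessity is the argument of \cite{C}. Let $(c_p)_{p\ge1}$ be independent
$k$-cycles. Elliptic estimates give
$|\int_{c_p}\alpha|\le M_p\|\alpha\|_\mu$ on $\cH_\mu^k(M)$. So a class with
periods $p(M_p+1)$ has no harmonic representative.

Conversely, let $\omega_1,\dots,\omega_N$ represent a basis of the cohomology.
Exhaust $M$ by compact smooth domains $M_j$. Take thin outer collars
$A_j=\partial M_j\times[0,2\varepsilon_j]$, in the interior of $M_{j+1}$, on
which $g$ is within a factor $2$ of the product metric. Let $u$ be the collar
coordinate. We take $d\mu=w\,d\vol$, where $w$ is a constant $w_j$ between
$A_{j-1}$ and $A_j$. On $A_j$ it is a nonincreasing function of $u$, equal to
$w_{j+1}$ for $u\ge\varepsilon_j$.

If $w_j$ decreases fast enough, the $\omega_i$ lie in $L^2_\mu$. Their harmonic
projections have the same pairings with compactly supported closed forms, so
\eqref{natural} is onto.

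Let $\alpha\in\cH^k_\mu(M)$ be exact. On $M_j$ it has a primitive $\beta$ with
$\|\beta\|_{H^1}\le C_j\|\alpha\|_{L^2(M_j)}$. Extend $\beta$ to $A_j$ as the
pull back of $\beta|_{\partial M_j}$ plus
$\int_0^u\iota_{\partial_u}\alpha$. The tangential traces agree, so
$d\beta=\alpha$ on $M_j\cup A_j$. Let $\chi_j$ be a cutoff function which passes
from $1$ to $0$ on $\{\varepsilon_j\le u\le2\varepsilon_j\}$, with
$|d\chi_j|\le C/\varepsilon_j$. The Cauchy--Schwarz inequality and the
monotonicity of $w$ give
$$\|d\chi_j\wedge\beta\|_\mu^2\le
C_j'\frac{w_{j+1}}{w_j}\|\alpha\|_\mu^2+C\int_{A_j}|\alpha|^2d\mu,$$
where $C_j'$ does not depend on $w$ and $C$ depends only on $n$. We require
$C_j'w_{j+1}/w_j\to0$. Then $d(\chi_j\beta)\to\alpha$ in $L^2_\mu$. As $\alpha$
is orthogonal to these forms, $\alpha=0$.

\smallskip
(ii) Let $\Sigma$ be the Poincar\'e homology sphere, and $G$ its fundamental
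group, of order $120$. Fix two points in a ball $U_1\subset\Sigma$. Let
$M=\Sigma_1\#\Sigma_2\#\cdots$, where $\Sigma_j$ is $\Sigma$ with its lengths
multiplied by $j$, and consecutive summands are joined at the chosen points by
necks of a fixed size. Then $M$ has bounded geometry and the integral homology
of a point.

Map $\pi_1(M)=G*G*\cdots$ onto $G$ by the identity on each factor, and let
$\hat M$ be the corresponding cover. It is a chain of $3$-spheres, each joined
to the next by $120$ necks. So the image of $H^1_c(\hat M)$ in $H^1(\hat M)$ has
infinite dimension. For any $\mu$, lifted to $\hat M$, it follows by harmonic
projection that $\cH^1_\mu(\hat M)$ contains an infinite orthonormal sequence
$\alpha_i$. By elliptic estimates, $\alpha_i\to0$ locally uniformly.

Cover $\Sigma$ by balls $U_1,\dots,U_p$, and take functions $\chi_a$ supported
in them, with $\sum\chi_a^2=1$ and $\chi_1=1$ near the two chosen points. They
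define functions $\chi_a$ on $M$, with $|d\chi_a|\le C/j$ on $\Sigma_j$. The
cover is trivial over a neighbourhood of the support of each $\chi_a$. We have
$$\sum_aQ(\chi_a\alpha_i)=\int_{\hat M}\sum_a|d\chi_a|^2|\alpha_i|^2d\mu
\longrightarrow0.$$
Each $\chi_a\alpha_i$ splits into $120$ pieces with disjoint supports, which
descend to $M$. Keeping the piece of largest norm, we obtain $1$-forms
$\theta_i$ on $M$ with $\|\theta_i\|_\mu^2\ge1/(120p)$, $Q(\theta_i)\to0$ and
$\theta_i\to0$ weakly. So $0$ lies in the essential spectrum. For $n>3$ the same
argument applies to the product of $M$ with a torus. \qed

\subsection{Further comments}
In Theorem \ref{main}(a), sectional curvature cannot be replaced by Ricci
curvature. X. Menguy \cite{Me} constructed a manifold with positive Ricci
curvature, Euclidean volume growth and infinite second Betti number, and
Carron's obstruction applies to it. By Theorem \ref{weights}(ii), condition (R)
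cannot be replaced by finiteness of the Betti numbers, even in bounded geometry.

Lemma \ref{split} applies to cylindrical ends. So the interior of every compact
connected oriented manifold with boundary carries a metric of bounded geometry
for which Bueler's conjecture holds.

We have not been able to remove (A) from Theorem \ref{main}(a). The case left
open is that of a nonnegatively curved manifold, of dimension at least $4$,
which both collapses at infinity and has no quadratic lower bound on its
curvature operator.

\begin{thebibliography}{CGT}

\bibitem[AS]{AS} Z. M. Ahmed and D. W. Stroock, A Hodge theory for some
non-compact manifolds, \emph{J. Differential Geom.} 54 (2000), 177--225.

\bibitem[Bo]{Bo} A. Borel, \emph{Introduction aux groupes arithm\'etiques},
Hermann, 1969.

\bibitem[BJ]{BJ} A. Borel and L. Ji, \emph{Compactifications of symmetric and
locally symmetric spaces}, Birkh\"auser, 2006.

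\bibitem[Bu]{Bu} E. L. Bueler, The heat kernel weighted Hodge Laplacian on
noncompact manifolds, \emph{Trans. Amer. Math. Soc.} 351 (1999), 683--713.

\bibitem[Bl]{Bl} S. S. Bullock, Gaussian weighted unreduced $L^2$ cohomology of
locally symmetric spaces, \emph{New York J. Math.} 8 (2002), 241--256.

\bibitem[C]{C} G. Carron, A counterexample to Bueler's conjecture,
\emph{Proc. Amer. Math. Soc.} 135 (2007), 1579--1583.

\bibitem[CG]{CG} J. Cheeger and D. Gromoll, On the structure of complete
manifolds of nonnegative curvature, \emph{Ann. of Math.} 96 (1972), 413--443.

\bibitem[CGT]{CGT} J. Cheeger, M. Gromov and M. Taylor, Finite propagation
speed, kernel estimates for functions of the Laplace operator, and the geometry
of complete Riemannian manifolds, \emph{J. Differential Geom.} 17 (1982),
15--53.

\bibitem[Da]{Da} E. B. Davies, Heat kernel bounds, conservation of probability
and the Feller property, \emph{J. Anal. Math.} 58 (1992), 99--119.

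\bibitem[E]{E} P. Eberlein, Lattices in spaces of nonpositive curvature,
\emph{Ann. of Math.} 111 (1980), 435--476.

\bibitem[GM]{GM} S. Gallot and D. Meyer, Op\'erateur de courbure et laplacien
des formes diff\'erentielles d'une vari\'et\'e riemannienne,
\emph{J. Math. Pures Appl.} 54 (1975), 259--284.

\bibitem[GW]{GW} F.-Z. Gong and F.-Y. Wang, Heat kernel estimates with
application to compactness of manifolds, \emph{Q. J. Math.} 52 (2001),
171--180.

\bibitem[GP]{GP} K. Grove and P. Petersen, Bounding homotopy types by geometry,
\emph{Ann. of Math.} 128 (1988), 195--206.

\bibitem[H]{H} F. He, Topology of gradient Ricci shrinkers via weighted $L^2$
cohomology, arXiv:2605.04476.

\bibitem[Ka]{Ka} V. Kapovitch, Perelman's stability theorem,
\emph{Surveys in Differential Geometry} XI (2007), 103--136.

\bibitem[Ko]{Ko} B. Kotschwar, Hamilton's gradient estimate for the heat kernel
on complete manifolds, \emph{Proc. Amer. Math. Soc.} 135 (2007), 3013--3019.

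\bibitem[LY]{LY} P. Li and S.-T. Yau, On the parabolic kernel of the
Schr\"odinger operator, \emph{Acta Math.} 156 (1986), 153--201.

\bibitem[Me]{Me} X. Menguy, Noncollapsing examples with positive Ricci
curvature and infinite topological type, \emph{Geom. Funct. Anal.} 10 (2000),
600--627.

\bibitem[Mi]{Mi} J. G. Miller, On weighted $L^2$ cohomology,
arXiv:math/0606372.

\bibitem[P]{P} A. Petrunin, Semiconcave functions in Alexandrov's geometry,
\emph{Surveys in Differential Geometry} XI (2007), 137--201.

\bibitem[Se]{Se} S. Semmes, Finding curves on general spaces through
quantitative topology, with applications to Sobolev and Poincar\'e
inequalities, \emph{Selecta Math.} 2 (1996), 155--295.

\bibitem[Y]{Y} N. Yeganefar, Sur la $L^2$-cohomologie des vari\'et\'es \`a
courbure n\'egative, \emph{Duke Math. J.} 122 (2004), 145--180.

\end{thebibliography}

\end{document}
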